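\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Inelastic diffraction in Rydberg molecules: an analysis to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat to all orders the scattering of a Rydberg electron on a core with
several internal states, when the motion in each channel is either regular or
chaotic (described by random matrix theory). Elastic and inelastic orbits
contribute separately to the mean recurrence spectrum. The elastic share of
the strength accumulated up to time $t$ falls as $1/t$, with a coefficient
that we determine. The level spacing distribution follows without adjustable
parameters. For a two-level scatterer we obtain its asymptotic laws,
constants included, at every nonzero coupling. In particular, two chaotic
series of Dyson index $\beta$ never reach Wigner statistics: their levels
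repel as $s^{\beta}\ln(1/s)$, with a coefficient given by a Legendre function
of the inelastic probability.
\end{abstract}

\maketitle

Closed-orbit theory (COT) \cite{delos} explains the modulations of a
photoabsorption spectrum by the trajectories that leave the nucleus and
return to it. An ionic core joins these trajectories into diffractive
combinations \cite{dando}. Matzkin and Monteiro \cite{mm} showed that a
molecular core also produces {\em inelastic} combinations, whose pieces are
travelled at different electron energies. They compared the elastic and
inelastic weights of orbits scattered once, and described the level spacings
by a fit which does not isolate the inelastic effects. Individual levels,
however, are resolved only after repeated collisions with the core. Here we
determine the role of inelastic diffraction to all orders, for channels that
are chaotic or regular. The main results are Eq.~(\ref{share}) for the
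recurrence spectrum and Eqs.~(\ref{log}), (\ref{mixed}), (\ref{tailM}) and
(\ref{tail2}) for the spacings.

Molecular COT was developed further in \cite{mdm}, and inelastic orbits were
observed in NO \cite{no}. Granger and Greene \cite{gg} summed the core
scattering for a given long-range propagator, and their formula is our
starting point. The closest work on the statistics of a multilevel core is a
semiclassical calculation of the diffractive part of the spectral rigidity,
which depends on the shortest orbits \cite{mm04}. Exact results exist for a
structureless scatterer. It leaves random matrix statistics unchanged
\cite{bls} and turns Poisson statistics into intermediate ones \cite{bgs}.
Coupled chaotic cells have been treated semiclassically \cite{dittrich} and
in few-state approximations \cite{two}. In the latter the coupling of two
states is a product of random amplitudes, which is also the mechanism behind
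our logarithm. We know of no earlier exact spacing law at finite coupling.

We use multichannel quantum defect theory with $M$ channels. Channel $j$
consists of a state of the core and a partial wave that penetrates it. The
core matrix $S=1+T$ and the photoexcited wave $u$ are
\[
S_{jj'}=\sum_\Lambda\langle j|\Lambda\rangle e^{2i\pi\mu_\Lambda}
\langle\Lambda|j'\rangle,\qquad
u_j=\sum_\Lambda\langle j|\Lambda\rangle e^{i\pi\mu_\Lambda}d_\Lambda .
\]
Here $\mu_\Lambda$ are the quantum defects, $\langle j|\Lambda\rangle$ is the
real frame transformation, and $d$ is the real unit vector of dipole
amplitudes. Thus $u^\dagger S=u^T$. The probability that a collision from
channel $j$ is inelastic is $p_j=1-|S_{jj}|^2$.

Let $r_j(E)=e^{i\theta_j(E)}$ be the amplitude for a first return to the core
in channel $j$, and let $R={\rm diag}(r_j)$. Then $G=R(1-R)^{-1}$ sums the
geometric closed orbits with their repetitions. The levels are the roots of
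$\det(1-SR)=0$, and the absorption spectrum is $1+2\,{\rm Re}f(E+i0)$
\cite{gg}, where
\begin{equation}
f=u^TR(1-SR)^{-1}u=u^TG(1-TG)^{-1}u . \label{f}
\end{equation}
The terms of order $0$ and $1$ in $T$ are those of Ref.~\cite{mm}.

Our physical hypothesis concerns the $r_j$ on the scale of the level spacing,
where $S$ is constant. They are independent, with level densities $\rho_j$,
and we choose units in which $\hbar=1$ and $\sum_j\rho_j=1$. A {\em regular}
channel is a Rydberg series, $\theta_j=\theta_j(0)+2\pi\rho_jE$, with
$\theta_j(0)$ uniform. For it we set $\beta_j=\infty$ and $\tau_j=1$. In a
{\em chaotic} channel, $r_j$ is the reflection amplitude of Dyson's circular
ensemble of index $\beta=\beta_j$, opened in one channel, in the limit of
large dimension. The diamagnetic problem has $\beta=1$. We write
$\nu=\beta/2$ and $k=1+\nu$, and use the following known properties
\cite{ks,zeta,lqvv}.

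(a) The function $r_j$ is analytic for ${\rm Im}\,E\ge0$ and stationary under
real shifts of $E$. It has $|r_j|<1$ for ${\rm Im}\,E>0$ and $\theta_j'>0$ on
the real axis. The angle $\theta_j(0)$ is uniform and independent of the
increments of $\theta_j$.

(b) The increment $\alpha_\lambda$ of $\theta_j$ over an interval of length
$s$, where $\lambda=2\pi\rho_js$, has mean $\lambda$ and finite moments. Its
law is that of the diffusion
\begin{equation}
d\alpha=d\lambda+4(\beta\lambda)^{-1/2}\sin(\alpha/2)\,dB,
\qquad\alpha_0=0, \label{sde}
\end{equation}
at time $\lambda$, with $B$ a Brownian motion.

(c) The delay time is $\theta_j'=2\pi\rho_j\tau_j$, where $\tau_j$ has the
law of $\nu/\gamma_{\nu+1}$ and $\gamma_m$ denotes a gamma variable of shape
$m$ and unit scale (see also \cite{gmb}).

(d) The probability $Z_\beta(\lambda)=\langle(1-\alpha_\lambda/2\pi)_+\rangle$
that the uncoupled channel has no level in the interval obeys \cite{gap}
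\[
Z_\beta(\lambda)\sim c_\beta\,\lambda^{(\nu+1/\nu-3)/4}\,
e^{-\beta\lambda^2/64+(\beta-2)\lambda/8},\qquad\lambda\to\infty ,
\]
with $c_\beta>0$. Here $x_+=\max(x,0)$, and $\sim$ means that the ratio
tends to $1$.

No further approximation is made. The recurrence spectrum is obtained in
three steps.

(1) Let $e^{i\phi_\ell}$, with $0\le\phi_\ell<2\pi$, be the eigenvalues of
$SR$, and let $v_\ell$ be the normalized eigenvectors. Each eigenphase
advances with $E$ at the rate $\Theta_\ell=\sum_j|v_{\ell j}|^2\theta_j'>0$,
and a level occurs when it passes through $0$. The total advance is that of
$\arg\det SR$. As for quantum graphs \cite{graphs}, the number of levels in
$(0,s]$ is therefore
\begin{equation}
{\cal N}=\frac1{2\pi}\Big[\sum_j\alpha_j+\sum_\ell\phi_\ell(\theta)
-\sum_\ell\phi_\ell(\theta+\alpha)\Big], \label{count}
\end{equation}
where $\theta=(\theta_j(0))$ and $\alpha_j=\theta_j(s)-\theta_j(0)$. The
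polynomial $\det(1-SR)$ has degree one in each $r_j$, so it has no repeated
factor. Degenerate levels thus correspond to a set of codimension at least
two in the torus of phases. The uniformly translated curve $\theta(E)$ misses
this set with probability one.

(2) The mean recurrence spectrum $W(t)$ is the power spectrum of $f$, defined
for $\eta>0$ by
\[
\langle f(\omega+i\eta)f(i\eta)^*\rangle=\int e^{i\omega t-2\eta t}W(t)\,dt .
\]
We allow $W$ to contain delta functions. By Bochner's theorem,
$\langle r_j^n(\omega)r_j^n(0)^*\rangle=\int e^{i\omega t}W_{j,n}(t)\,dt$,
where $W_{j,n}$ is a probability distribution. It is carried by $t\ge0$,
since $r_j^n$ is bounded and analytic in the upper half plane. It does not
depend on the core, and for a chaotic channel it is fixed by (\ref{sde}); see
\cite{qv} for the corresponding differential equations.

Expand $f=\sum_{n\ne0}c_nr_1^{n_1}\cdots r_M^{n_M}$. Different monomials are
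orthogonal under the average over the angles $\theta_j(0)$. Hence
\begin{equation}
W=\sum_{n\neq0}|c_n|^2\;W_{1,n_1}*\cdots*W_{M,n_M}. \label{W}
\end{equation}
The orbits with no inelastic collision are obtained by deleting the
off-diagonal part of $T$ in (\ref{f}). Their sum is
$\sum_ju_j^2r_j/(1-S_{jj}r_j)$, which is exactly the sum of the monomials of
$f$ that involve a single channel. So $W=W_{\rm el}+W_{\rm inel}$, with both
parts nonnegative and no interference term at any order. If all $p_j>0$,
summing a geometric series gives
\begin{equation}
\int_0^\infty W_{\rm el}\,dt=\sum_j|u_j|^4/p_j . \label{rule}
\end{equation}

(3) We have $1+2f=u^\dagger(1+SR)(1-SR)^{-1}u$. Its real part is positive
for $\eta>0$ and has mean $1$ for every $\eta$. It is therefore the line
spectrum $\sum_n\sigma_n\delta(E-E_n)$ smoothed by a Lorentzian of half width
$\eta$. The residues give $\sigma_n=2\pi|u^\dagger v_\ell|^2/\Theta_\ell$.

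A sum over levels is an integral over $E$ with weight
$\sum_\ell\Theta_\ell\,\delta(\phi_\ell)$. A common shift of all the
$\theta_j$ shifts $\phi_\ell$ and leaves $v_\ell$ and $\Theta_\ell$
unchanged, so the delta function averages to $1/2\pi$. Any nonnegative
function $\Phi$ of the line strength thus has the mean
\begin{equation}
\langle\Phi(\sigma)\rangle=\frac1{2\pi}\Big\langle\sum_\ell\Theta_\ell\,
\Phi\big(2\pi|u^\dagger v_\ell|^2/\Theta_\ell\big)\Big\rangle,\qquad
\Theta_\ell=2\pi\sum_j\rho_j\tau_j|v_{\ell j}|^2 . \label{lines}
\end{equation}
The average on the right is over $M$ uniform angles and the $M$ variables
$\tau_j$, all independent.

Since $1/\Theta_\ell\le\sum_j(2\pi\rho_j\tau_j)^{-1}$, all moments of
$\sigma$ are finite. So are those of ${\cal N}$, by (\ref{count}). In a unit
interval $(\sum\sigma_n)^2\le({\cal N}^3+\sum\sigma_n^4)/2$. The
autocorrelation measure $\Omega$ of the line spectrum therefore has bounded
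mass on unit intervals, and its atom at the origin is
$\langle\sigma^2\rangle$. The angular averages of $f$ and $f^2$ vanish, so
dominated convergence gives
\[
2\pi\eta\,\big[1+2\langle|f(i\eta)|^2\rangle\big]
=\int\frac{4\eta^2\,\Omega(d\omega)}{\omega^2+4\eta^2}
\longrightarrow\langle\sigma^2\rangle\qquad(\eta\to0).
\]
Karamata's Tauberian theorem then gives $\int_0^tW\sim W_\infty t$, with
$W_\infty=\langle\sigma^2\rangle/2\pi$. Combining this with (\ref{rule}) and
(\ref{lines}), we find for $t\to\infty$
\begin{equation}
\frac{\int_0^tW_{\rm el}}{\int_0^tW}\sim\frac1{W_\infty t}
\sum_j\frac{|u_j|^4}{p_j},\qquad
W_\infty=\Big\langle\sum_\ell\frac{|u^\dagger v_\ell|^4}{\Theta_\ell}
\Big\rangle\ge\frac1{2\pi}. \label{share}
\end{equation}
The inequality follows from $\langle\sigma\rangle=1$. However small the
$p_j>0$ are, inelastic orbits eventually carry almost all the recurrence
strength.

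As an example, take the diatomic molecule of Ref.~\cite{mm} and neglect the
field in the channels with core rotation $N=2$. These then share one return
amplitude, and only their combination of total angular momentum $1$ couples
to $N=0$. The core is a two-level scatterer. Fano's frame transformation
\cite{fano}, with $d=(1,\sqrt2)/\sqrt3$, gives
\[
p_1=p_2=p=\tfrac89\sin^2\pi(\mu_\Sigma-\mu_\Pi),\qquad
|u_{N=2}|^2=\tfrac89\sin^2\tfrac\pi2(\mu_\Sigma-\mu_\Pi).
\]
Thus $p=0$ for $(\mu_\Sigma,\mu_\Pi)=(0,0)$ and $(0.5,\pm0.5)$, the three
cases in which \cite{mm} found no inelastic peaks. For $(0.5,0)$ we have
$p=8/9$, and for the values $(0.22,-0.06)$ of H$_2$ we have $p\simeq0.53$.

We now turn to the nearest neighbor spacings. Let $Z(s)$ be the probability
that ${\cal N}=0$, and let $I(s)$ be the fraction of spacings not exceeding
$s$. For any stationary simple sequence of unit density,
\begin{equation}
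Q(s)\equiv\langle({\cal N}-1)_+\rangle=Z(s)-1+s=\int_0^sI(s')\,ds' .
\label{Q}
\end{equation}

(4) The count (\ref{count}) depends only on the endpoints of the path
$\theta(E)$. Every point of the box $\prod_j[\theta_j,\theta_j+\alpha_j]$
lies on a monotone path between these endpoints. Hence $Z(s)$ is the
probability that this box is {\em free}, meaning that $\det(1-SR)$ does not
vanish on it. This expresses the spacing distribution exactly through $M$
uniform angles and the $M$ independent variables $\alpha_j$. A free box has
all its sides shorter than $2\pi$, since (\ref{count}) gives one zero on each
full turn of a phase.

For $M=2$ and $p>0$ the secular equation is
$r_1\det S\,(S_{22}^*-r_2)/(1-S_{22}r_2)=1$. With suitable origins for the
angles it reads $\theta_1+\varphi(\theta_2)\in2\pi\mathbb Z$, where
\begin{equation}
\tan\frac\varphi2=\kappa^2\tan\frac\theta2,\qquad
\varphi'=\frac1{\cosh D+\sinh D\cos\theta},\qquad
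\kappa=e^{-D/2},\qquad\cosh D=\frac2p-1 , \label{phi}
\end{equation}
and $D\geq0$. Put $\Delta=\varphi(\theta_2+\alpha_2)-\varphi(\theta_2)$.
Averaging over $\theta_1$ gives
\begin{equation}
2\pi Z=\langle(2\pi-\alpha_1-\Delta)_+\rangle,\qquad
2\pi Q=\langle(\alpha_1+\Delta-2\pi)_+\rangle . \label{ZQ}
\end{equation}
The quantum defects enter the spacings only through the inelastic
probability $p$.

To evaluate these averages we need the law of $\alpha_\lambda$ on the whole
range $0<a\le2\pi$. Define
\[
C(a,\lambda)=\langle(a-\alpha_\lambda)_+\rangle,\qquad
H(a,\lambda)=\langle(\alpha_\lambda-a)_+\rangle=C-a+\lambda .
\]
Both are convex in $a$, and $F=\partial_aC$ is the distribution function of
$\alpha_\lambda$. Integrating the Fokker--Planck equation of (\ref{sde})
twice, as in \cite{dupire}, gives ${\cal L}C={\cal L}H=0$, with
\begin{equation}
{\cal L}=4\sin^2(a/2)\,\partial_a^2-\nu\lambda(\partial_a+\partial_\lambda).
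\label{L}
\end{equation}
The equation is parabolic for $0<a<2\pi$, so $C$ and $H$ are smooth there.
The diffusion generated by ${\cal L}$ has $\lambda_t=\lambda e^{-\nu t}$. It
cannot reach $a=2\pi$ from below, because its noise vanishes linearly there
and its drift is negative.

By (a) and (c), $\alpha_\lambda/\lambda$ is an average of variables each
distributed as $\tau$. Jensen's inequality gives
\begin{equation}
\langle\Phi(\alpha_\lambda)\rangle\le\langle\Phi(\lambda\tau)\rangle
\qquad\text{for convex }\Phi. \label{jensen}
\end{equation}
Also $\alpha_\lambda/\lambda\to\tau$ as $\lambda\to0$. The convergence holds
in $L^1$, because the means are equal.

(5) Consider first small $\lambda$. Let
\[
h(a)\propto\sin^{-\nu}(a/2)\int_{-\pi}^{\pi}
\big[\cos\chi+\cos(a/2)\big]_+^{\nu}\,d\chi .
\]
This is Laplace's integral for Legendre's equation in the variable
$i\cot(a/2)$, so $4\sin^2(a/2)h''=\nu kh$. The function $h$ is positive,
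convex and decreasing. Its limits at both ends are beta integrals, and we
normalize it so that, for $a\to0$ and $\delta\to0$,
\begin{equation}
h(a)\sim\frac{\nu^\nu a^{-\nu}}{\Gamma(\nu+2)},\qquad
h(2\pi-\delta)\sim h_0\delta^k,\qquad
h_0=\frac{\nu^\nu\,\Gamma(\nu+1)^3}{\pi\,\Gamma(\beta+1)\Gamma(\beta+3)} .
\label{h}
\end{equation}
We claim that for each $\varepsilon>0$ there are $A$ and $\lambda_0$ such
that
\begin{equation}
(1-\varepsilon)\lambda^kh(a)\le H(a,\lambda)\le
(1+\varepsilon)\lambda^kh(a-\lambda)
\qquad(\lambda<\lambda_0,\ A\lambda\le a\le2\pi). \label{small}
\end{equation}

For the lower bound, note that
${\cal L}[\lambda^kh(a)]=-\nu\lambda^{k+1}h'\ge0$. For the upper bound use
the variables $\tilde a=a-\lambda$ and $\lambda$. In them
\[
{\cal L}=4\varrho\sin^2(\tilde a/2)\,\partial_{\tilde a}^2
-\nu\lambda\partial_\lambda,\qquad
\varrho=\frac{\sin^2(a/2)}{\sin^2(\tilde a/2)} .
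\]
Suppose $\tilde a\ge6k\lambda$. Then
$\varrho\le(a/\tilde a)^2\le1+3\lambda/\tilde a$, and $\varrho\ge1$ when
$a\le\pi$. With $h=h(\tilde a)$ we obtain
\[
{\cal L}[\lambda^kh]\le\frac{3\nu k}{\tilde a}\lambda^{k+1}h,\qquad
{\cal L}[\lambda^{k+1}h]\le-\frac\nu2\lambda^{k+1}h,\qquad
{\cal L}[\lambda^{k+1}h^{k/\nu}]\ge
\Big(\frac{K_1}{\tilde a}-K_2\Big)\lambda^{k+1}h
\]
for some constants $K_1,K_2>0$. The last inequality holds near $\tilde a=0$
because $4\sin^2(\tilde a/2)(h^{k/\nu})''/h^{k/\nu}$ tends to
$k(k+1)>\nu(k+1)$, while $h^{1/\nu}$ is of order $1/\tilde a$. It holds
elsewhere because $h^{k/\nu}$ is convex and $h^{1/\nu}$ is bounded.
Consequently
\[
\bar H=\lambda^kh\,\Big[1+\frac{3k\lambda}{K_1}\big(2K_2-\nu h^{1/\nu}\big)\Big]
\]
satisfies ${\cal L}\bar H\le0$. Its bracket is $1+O(1/A)$ for
$a\ge A\lambda$.

On the line $a=A\lambda$ we have $H/\lambda\to\langle(\tau-A)_+\rangle$ as
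$\lambda\to0$. By (c), this limit is asymptotic to
$\nu^\nu A^{-\nu}/\Gamma(\nu+2)$ for large $A$. On that line the ratios of
$H$, $\lambda^kh(a)$ and $\bar H$ are thus arbitrarily close to $1$, if $A$
is large and then $\lambda_0$ is small. Now run the diffusion generated by
${\cal L}$ until it meets the line. All three functions are $O(\lambda)$ in
the region, so paths that never meet the line contribute nothing. Optional
stopping proves (\ref{small}).

Since $H$ is convex, difference quotients of (\ref{small}) control
$1-F=-\partial_aH$. For $0\le a,\delta\le\pi$ they give
\begin{equation}
1-F(a)=O\big(\lambda^k(a+\lambda)^{-k}\big),\qquad
1-F(2\pi-\delta)=O\big(\lambda^k(\delta+\lambda)^\nu\big). \label{bounds}
\end{equation}
Uniformly for $\lambda\ll a,\delta\ll1$ they give
\begin{equation}
1-F(a)\sim\frac{(\nu\lambda/a)^k}{\Gamma(\nu+2)},\qquad
1-F(2\pi-\delta)\sim kh_0\lambda^k\delta^\nu . \label{tails}
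\end{equation}

(6) We can now find the level repulsion for $M=2$ and $0<p\le1$. Write
$\lambda_j=2\pi\rho_js$. Equation (\ref{ZQ}) becomes
\begin{equation}
2\pi Q=H(2\pi,\lambda_1)+\langle(\Delta-2\pi)_+\rangle+\int_0^{2\pi}
{\rm Prob}(\alpha_1>2\pi-\chi)\,{\rm Prob}(\Delta>\chi)\,d\chi . \label{Qint}
\end{equation}
The map $\alpha_2\mapsto\Delta$ fixes $0$ and $2\pi$, and its derivative lies
between $e^{-D}$ and $e^{D}$. So when channel 2 is chaotic, $\Delta$ obeys
the bounds (\ref{bounds}) with the parameters of that channel.

Suppose first that $\beta_1=\beta_2=\beta<\infty$. The laws (\ref{tails})
hold for $\Delta$ with the extra factors $\langle\varphi'^{\,k}\rangle$ and
$\langle\varphi'^{\,-\nu}\rangle$ respectively. By (\ref{phi}), these are
Laplace's two integrals for the same Legendre function
${\rm P}_\nu(\cosh D)$. For $s\ll\chi\ll1$ the integrand of (\ref{Qint}) is
therefore asymptotic to
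\[
\frac{h_0(\nu\lambda_1\lambda_2)^k\,{\rm P}_\nu(\cosh D)}
{\Gamma(\nu+1)\,\chi}.
\]
The same holds at the other end, with $2\pi-\chi$ in place of $\chi$. For any
fixed $K$, the ranges where $\min(\chi,2\pi-\chi)$ is below $Ks$ or above
$1/K$ contribute $O(s^{2k})$, by (\ref{bounds}). So do the first two terms of
(\ref{Qint}), by (\ref{small}). Each end thus supplies a factor $\ln(1/s)$,
and
\[
Q\sim\frac{h_0(\nu\lambda_1\lambda_2)^k}{\pi\Gamma(\nu+1)}\,
{\rm P}_\nu(\cosh D)\ln\frac1s .
\]
Since $I$ is monotone, this relation may be differentiated. For $s\to0$,
\begin{equation}
I(s)\sim\frac{2\beta(\pi\beta)^\beta\,\Gamma(1+\beta/2)^2}
{\Gamma(\beta+1)\Gamma(\beta+2)}\,(\rho_1\rho_2)^{1+\beta/2}\,
{\rm P}_{\beta/2}\Big(\frac2p-1\Big)\,s^{\beta+1}\ln\frac1s . \label{log}
\end{equation}
The numerical factor is $\pi^2/4$ for $\beta=1$ and $4\pi^2/3$ for $\beta=2$.

Suppose next that $\beta=\beta_1<\beta_2\le\infty$. This includes a chaotic
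series coupled to a regular one. Let $\nu$ and $k$ refer to channel 1, and
put $\tilde\tau=\nu/\gamma_{3\nu+1}$ and
$U(z)=\langle(z+\tilde\tau)^k\rangle$. Integration by parts gives
$\langle\tilde\tau^2\psi'(\tilde\tau)+\nu(1-3\tilde\tau)\psi(\tilde\tau)\rangle=0$.
For $\psi=(z+\tilde\tau)^\nu$ this identity is equivalent to
\[
z^2U''+\nu(1+z)U'=2\nu kU .
\]
Follow the diffusion generated by ${\cal L}$ in the variable
$z_t=(2\pi-a_t)/\lambda_t$, until the time $t_*$ at which it reaches a large
fixed value $z_*$. By the equation for $U$, the drift of $e^{-2\nu kt}U(z_t)$
is $O(\lambda^2e^{-2\nu kt})$. Hence
$\langle e^{-2\nu kt_*}\rangle\to U(z)/U(z_*)$ as $\lambda\to0$. At time
$t_*$, (\ref{small}) shows that $H/\lambda_{t_*}^{2k}$ equals $h_0U(z_*)$ up
to a relative error that vanishes as $\lambda\to0$ and then $z_*\to\infty$.
Since ${\cal L}H=0$, it follows that
\[
\lambda^{-2k}H(2\pi-z\lambda,\lambda)\to h_0U(z),
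\]
locally uniformly in $z\ge0$.

Now $2\pi Q=\langle H(2\pi-\Delta,\lambda_1)\rangle$, and
$\Delta/\lambda_1\to\rho_2\tau_2\varphi'/\rho_1$. The event $\Delta>\pi$ is
empty at small $s$ if channel 2 is regular. Otherwise it contributes
$O(s^{k+1+\beta_2/2})=o(s^{2k})$, by (\ref{small}), (\ref{bounds}) and the
integration by parts used in (\ref{Qint}). For $\Delta\le\pi$, (\ref{small})
bounds $\lambda_1^{-2k}H$ by a multiple of $(1+\alpha_2/\lambda_2)^k$. This
is uniformly integrable by (\ref{jensen}), because $\tau_2$ has a finite
moment of order greater than $k$. Passing to the limit and differentiating,
\begin{equation}
I(s)\sim(\beta+2)(2\pi)^{\beta+1}h_0\,\rho_1^{k}\,
\big\langle(\rho_1\tilde\tau+\rho_2\tau_2\varphi')^{k}\big\rangle\,
s^{\beta+1}. \label{mixed}
\end{equation}
Here $\tilde\tau$, $\tau_2$ and the uniform angle in $\varphi'$ are
independent. As a check, setting $\rho_2=0$ gives the known values
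$\pi^2s^2/12$ for $\beta=1$ and $\pi^2s^3/9$ for $\beta=2$.

(7) For large $\lambda$, put $b=\beta\lambda/8$, $y=e^x=\cot(a/4)$ and
$g=(1+y)^{\nu-1}(1+y^2)^{-1/2}$. We claim that, uniformly for $0<a\le2\pi$,
\begin{equation}
C(a,\lambda)\sim2\pi Z_\beta(\lambda)\,g\,e^{-by}. \label{large}
\end{equation}
The argument adapts the change of measure used in \cite{gap} for the endpoint
$a=2\pi$. In the new variables
\[
{\cal L}=\partial_x^2+(\tanh x+2b\cosh x)\,\partial_x-\nu b\,\partial_b .
\]
Substitute $C=q\,g\exp[-by-b^2/2\nu+b(1-1/\nu)]$, and let primes denote
$\partial_x$. The coefficient of $b^2q$ is $y^2-2y\cosh x+1=0$. The
coefficient of $bq$ is
\[
\nu y-\nu+1-y(1+\tanh x)-2(g'/g)\sinh x,
\]
which vanishes for our choice of $g$. There remains
\[
\nu b\,\partial_bq=q''+(m-2b\sinh x)q'+Vq,\qquad
m=\tanh x+2g'/g,\qquad V=(g''+g'\tanh x)/g .
\]
The functions $m$, $m'$ and $V$ are bounded. So is $q$, for $b$ in any
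compact subset of $(0,\infty)$. Indeed, as $a\to0$, (\ref{jensen}) and (c)
give $C=O(a^{2-\nu}e^{-\nu\lambda/a})=O(ge^{-by})$. The Feynman--Kac formula
therefore applies:
\[
q(x,b)=\Big\langle q(X_{t_b},1)\exp\int_0^{t_b}V(X_t)\,dt\Big\rangle,\qquad
dX=\big[m(X)-2be^{-\nu t}\sinh X\big]dt+\sqrt2\,dB ,
\]
with $X_0=x$ and $t_b=\nu^{-1}\ln b$. The quantity averaged is nonnegative
and is $O(b^K)$ for some fixed $K$.

Start two copies of $X$ at arbitrary points $x$ and $\hat x$, and drive them
with the same noise for a time $b^{-1/2}$. For large $b$ their distance
$\xi$ obeys $\dot\xi\le-2b\sinh(\xi/2)$. At the end of this time, therefore,
$\tanh(\xi/4)\le e^{-\sqrt b}$. Next drive them with opposite noises until
they meet, and let them move together afterwards. The drift is contracting,
so they meet within a further time $b^{-1/2}$, except with probability
$O(b^{1/4}e^{-\sqrt b})$. Since $V$ is bounded,
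\[
q(x,b)\le e^{O(b^{-1/2})}\,q(\hat x,b)+O(b^{K+1}e^{-\sqrt b}),
\]
uniformly in $x$ and $\hat x$. By (d), $q(-\infty,b)$ is asymptotic to a
positive multiple of a power of $b$. Hence $q(x,b)/q(-\infty,b)\to1$
uniformly, which is (\ref{large}).

We also need the derivative $F$. Since $C$ is convex, difference quotients
with step $\varepsilon/b$, followed by $\varepsilon\to0$, give
\begin{equation}
F\sim\frac\pi2\,bZ_\beta\,(1+y)^{\nu-1}(1+y^2)^{1/2}e^{-by}, \label{F}
\end{equation}
locally uniformly for $0<y<\infty$. At $y=0$, note that the diffusion
(\ref{sde}) cannot recross $2\pi$ downwards. So $F(2\pi,\lambda)$ decreases
with $\lambda$, and optional stopping gives
$2\pi Z_\beta(\lambda)=2\pi-\int_0^\lambda F(2\pi,l)\,dl$. Thus
$F(2\pi,\lambda)\le2\pi\lambda Z_\beta(\lambda-1/\lambda)=O(bZ_\beta)$.
Together with $F(a)\le b\,C(a+1/b)$, this shows that for every fixed $Y$
\begin{equation}
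F=O\big(bZ_\beta\,e^{-b\min(y,Y)}\big)\qquad(0<a\le2\pi). \label{Fb}
\end{equation}

(8) Let all $M$ channels be chaotic, and put $b_j=\pi\beta_j\rho_js/4$. Then
as $s\to\infty$,
\begin{equation}
\ln Z(s)=\sum_j\ln Z_{\beta_j}(\lambda_j)-\frac\pi4Ls+o(s),\qquad
L=\inf\sum_j\beta_j\rho_j\cot\frac{a_j}4 , \label{tailM}
\end{equation}
where the infimum is over the sides $a_j$ of all free boxes. For the lower
bound, a free box stays free under small translations. So $Z$ is at least a
constant times $\prod_jF_j(a_j)$, and (\ref{F}) applies. For the upper bound,
cut the range of each $y_j=\cot(\alpha_j/4)$ into cells of length
$\varepsilon$ up to a large $Y$, with one last cell $[Y,\infty)$. Apply
(\ref{Fb}) to each product of cells that contains the sides of a free box,
and let $\varepsilon\to0$.

The constant $L$ is positive whenever there is inelastic scattering. Indeed,
if $L=0$, a limit of free boxes confines the zeros of $\det(1-SR)$ to $M$
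hyperplanes $\theta_j={\rm const}$. Every full turn of a phase contains a
zero, so each of these hyperplanes consists of zeros. Then
$\det(1-SR)=\prod_j(1-S_{jj}r_j)$ with $|S_{jj}|=1$, and $S$ is diagonal.

For $M=2$ we also obtain the prefactor. Let $\Delta$ now be the increment of
$\varphi$ over the arc of length $a$ centered at $\vartheta$. Equation
(\ref{ZQ}) becomes
\[
Z=\frac1{4\pi^2}\int_{-\pi}^{\pi}d\vartheta\int_0^{2\pi}da\;
\varphi'(\vartheta+a/2)\,F_1(2\pi-\Delta)\,F_2(a).
\]
Let $y_1=e^{x_1}$ and $y_2=e^{x_2}$ correspond to the arguments of $F_1$ and
$F_2$. The subtraction formula for the cotangent, applied to (\ref{phi}),
gives
\[
-\sinh x_1=\cosh D\sinh x_2+\sinh D\cosh x_2\cos\vartheta .
\]
For $0<p<1$ this implies $y_1y_2\ge\kappa^2$, with equality only at
$\vartheta=0$. The exponent $b_1y_1+b_2y_2$ therefore has a single minimum,
at $b_1y_1=b_2y_2=w\equiv\kappa\sqrt{b_1b_2}$. Near it,
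\[
b_1y_1+b_2y_2=2w+w\,(\delta x_2)^2
+w\,\frac{\sinh D\cosh x_2}{2\cosh x_1}\,\vartheta^2+\cdots .
\]
At the minimum, $\varphi'\,|da|=2\,dx_2/\cosh x_1$ and
$(1+y_1^2)(1+y_2^2)=4\kappa^2\cosh x_1\cosh x_2$. We apply Laplace's method,
using (\ref{F}) near the minimum and (\ref{Fb}) elsewhere. The factors
$\cosh x_j$ cancel, and we obtain
\begin{equation}
Z(s)\sim\frac{\pi w\,e^{-2w}}{2\sqrt{1-\kappa^4}}\,
\prod_{j=1}^2\Big(1+\frac w{b_j}\Big)^{\beta_j/2-1}Z_{\beta_j}(2\pi\rho_js),
\qquad w=\frac\pi4\,\kappa s\sqrt{\beta_1\beta_2\rho_1\rho_2}. \label{tail2}
\end{equation}
For $p=1$ the $\vartheta$ integral gives $2\pi$, and $(1-\kappa^4)^{-1/2}$ is
replaced by $\sqrt{\pi w}$. Finally, $Z$ is convex by (\ref{Q}). Difference
quotients with step $\varepsilon/s$ give the fraction of large spacings,
\[
1-I(s)\sim\frac{\pi^2}8\,(\beta_1\rho_1^2+\beta_2\rho_2^2)\,s\,Z(s).
\]

These laws separate a scatterer with internal levels from a structureless
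one, which would leave a chaotic spectrum statistically unchanged
\cite{bls}. The logarithm in (\ref{log}) persists even at $p=1$, where the
Legendre function equals $1$. At large spacings the Gaussian decay remains
that of the uncoupled series, and inelastic scattering appears in the linear
term of the exponent. The same laws hold for two chaotic cavities joined by a
single-mode contact of transmission $p$.

The results have definite limits. The random matrix description of a chaotic
channel is assumed, and is not derived from the diamagnetic Hamiltonian. It
omits the individual short orbits, and it does not cover the near-integrable
$N=0$ dynamics for which the spacings in \cite{mm} were computed. The
asymptotic laws are proved for the integrated distribution $I(s)$. For
$M\ge3$ we have (\ref{share}), the exact distribution of step (4) and
(\ref{tailM}), but not the small-spacing law.

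To conclude, the weights of elastic and inelastic diffraction can be compared
exactly, for any number of core states and any number of collisions. The
elastic orbits have a finite total recurrence strength, while that of the
inelastic orbits grows linearly with time. For a two-level core with given
channels, the inelastic probability alone fixes the spacing distribution, and
both of its asymptotic regimes are now explicit for two chaotic series.

\begin{thebibliography}{99}
\bibitem{delos} M. L. Du and J. B. Delos, Phys. Rev. A {\bf 38}, 1896 (1988).
\bibitem{dando} P. A. Dando, T. S. Monteiro, D. Delande, and K. T. Taylor,
Phys. Rev. Lett. {\bf 74}, 1099 (1995).
\bibitem{mm} A. Matzkin and T. S. Monteiro, Phys. Rev. Lett. {\bf 87}, 143002
(2001); arXiv:nlin/0106014.
\bibitem{mdm} A. Matzkin, P. A. Dando, and T. S. Monteiro, Phys. Rev. A
{\bf 66}, 013410 (2002).
\bibitem{no} A. Matzkin, M. Raoult, and D. Gauyacq, arXiv:physics/0304096.
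\bibitem{gg} B. E. Granger and C. H. Greene, Phys. Rev. A {\bf 62}, 012511
(2000); see also arXiv:quant-ph/0209139.
\bibitem{mm04} A. Matzkin and T. S. Monteiro, Phys. Rev. E {\bf 70}, 046215
(2004).
\bibitem{bls} E. Bogomolny, P. Leboeuf, and C. Schmit, Phys. Rev. Lett.
{\bf 85}, 2486 (2000).
\bibitem{bgs} E. Bogomolny, U. Gerland, and C. Schmit, Phys. Rev. E {\bf 63},
036206 (2001); E. Bogomolny, O. Giraud, and C. Schmit, Phys. Rev. E {\bf 65},
056214 (2002).
\bibitem{dittrich} T. Dittrich, G. Koboldt, B. Mehlig, and H. Schanz,
arXiv:chao-dyn/9807017.
\bibitem{two} A. Tschersich and K. B. Efetov, arXiv:cond-mat/9911284;
A. Rehemanjiang, M. Richter, U. Kuhl, and H.-J. St\"ockmann,
arXiv:1708.06236.
\bibitem{ks} R. Killip and M. Stoiciu, Duke Math. J. {\bf 146}, 361 (2009).
\bibitem{zeta} B. Valk\'o and B. Vir\'ag, Geom. Funct. Anal. {\bf 32}, 1160
(2022); arXiv:2009.04670.
\bibitem{lqvv} Y. Li, Y. Qu, B. Valk\'o, and B. Vir\'ag, arXiv:2611.26344,
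Proposition 7 and Lemma 8.
\bibitem{gmb} V. A. Gopar, P. A. Mello, and M. B\"uttiker, Phys. Rev. Lett.
{\bf 77}, 3005 (1996).
\bibitem{gap} B. Valk\'o and B. Vir\'ag, Ann. Probab. {\bf 38}, 1263 (2010).
For the identity of the Gaussian and circular limits, see the same authors,
Invent. Math. {\bf 209}, 275 (2017).
\bibitem{graphs} T. Kottos and U. Smilansky, Ann. Phys. (N.Y.) {\bf 274}, 76
(1999). When all channels are regular, the spacings are the return times of
the torus flow of F. Barra and P. Gaspard, J. Stat. Phys. {\bf 101}, 283
(2000).
\bibitem{qv} Y. Qu and B. Valk\'o, arXiv:2509.15446.
\bibitem{fano} U. Fano, Phys. Rev. A {\bf 2}, 353 (1970).
\bibitem{dupire} B. Dupire, Risk {\bf 7}, 18 (1994).
\end{thebibliography}

\end{document}
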